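\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide,hyperref}

\title{Computing the higher homotopy monoids of directed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55Q05, 55Q40, 55P35, 68Q85}
\keywords{directed space, homotopy monoid, directed sphere, cubical set, natural $d$-path}

\swapnumbers
\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\dI}{\vec{I}}
\newcommand{\dS}{\vec{\mathbf{S}}}
\newcommand{\dP}{\vec{P}}
\newcommand{\dO}{\vec{\Omega}}
\newcommand{\dpi}{\vec{\pi}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
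The homotopy monoids of a directed space classify the directed maps out of the directed spheres. They have been computed for special targets, such as directed classifying spaces, but not for the directed spheres themselves. We prove that the $n$-th homotopy monoid of the realization of any cubical set is the $(n-1)$-th homotopy group of its space of directed loops. The proof uses the natural parametrization of $d$-paths to turn a continuous family of $d$-paths into a directed map. We deduce that, for $m\geq 2$, the homotopy monoids of the directed $m$-sphere are the ordinary homotopy groups of the $m$-sphere. It follows that the higher homotopy monoids of every directed space are abelian groups, equipped with Whitehead products and composition operations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Presentation}

A directed space in the sense of Grandis \cite{Gr1} is a topological space in which only certain paths, the $d$-paths, are allowed. The basic example is the cube $[0,1]^n$ with its coordinatewise nondecreasing paths. Collapsing its boundary gives the directed sphere $\dS^n$. The pointed directed homotopy classes of directed maps from $\dS^n$ to $X$ form the homotopy monoid $\dpi_n(X)$ \cite{Gr2,Gr3}. It is introduced as a monoid because the reflection of a coordinate, which provides inverses in the classical theory, is not directed.

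The first monoid is accessible through a van Kampen theorem \cite{Gr1}. The higher ones are much harder to compute, since homotopy extension fails and directed maps cannot be built cell by cell (see the introduction of \cite{Kr2}). The strongest results we know are Krishnan's \cite{Kr1,Kr2}. He describes directed homotopy classes combinatorially when the target is a cubcat, a notion which covers Kan cubical sets and nerves of categories, and he computes the homotopy monoids of directed classifying spaces. For directed spheres, the triviality of the first monoid appears in \cite[Section~6.5]{KN}. To our knowledge, $\dpi_n(\dS^m)$ was not known for any $n\geq m\geq 2$. This paper determines all these monoids.

A family of $d$-paths can be understood in two ways. In the globular sense, it is a continuous family, with no condition in the direction of the parameter. In the cubical sense, it is also directed with respect to the parameter. Gaucher \cite{Ga} compares the globular and the cubical models of the path spaces of a precubical set by means of Raussen's natural $d$-paths \cite{Ra}, that is, by taking the $L_1$-arc length as time. We use the same clock to compare the two kinds of families.

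\begin{thmN}[Theorem~\ref{main}]
Let $a,b$ be two points of the realization of a cubical set $C$. Let $K$ be a finite loop-free precubical set. The inclusion of the cubical families of $d$-paths from $a$ to $b$ indexed by $|K|$ into the globular ones is a weak homotopy equivalence. Its path components are the directed homotopy classes.
\end{thmN}

The point is that no coordinate of a cube grows faster than natural time. Hence a box around a moving parameter, whose radius grows with natural time, always contains its earlier positions. The supremum of the family over this box is therefore directed. Such a supremum only exists for small boxes, and we keep the boxes small by running the whole family during a short interval of natural time.

A relative form of the theorem, applied to a cube and its boundary, gives the following results.

\begin{thmN}[Theorem~\ref{formula}]
For every cubical set $C$, every point $a$ of $|C|$ and every $n\geq 1$, one has $\dpi_n(|C|,a)\cong\pi_{n-1}(\dO(|C|,a))$, where $\dO$ denotes the space of directed loops.
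\end{thmN}

\begin{thmN}[Corollary~\ref{spheres}]
For all $n\geq 1$ and $m\geq 2$, forgetting the direction is an isomorphism $\dpi_n(\dS^m)\cong\pi_n(\mathbf{S}^m)$.
\end{thmN}

For example, the Hopf map is homotopic to a map $[0,1]^3\to[0,1]^2/\partial$ which is locally nondecreasing away from the base point. Since the spheres represent the homotopy monoids, the computation has consequences for arbitrary targets.

\begin{thmN}[Theorem~\ref{groups}]
Let $X$ be any pointed directed space. The monoids $\dpi_n(X)$ with $n\geq 2$ are abelian groups, and they form a simply connected $\Pi$-algebra.
\end{thmN}

Several ingredients come from earlier work. Collapsing the collars of the cubes and then applying lattice operations to nearby points is Krishnan's idea. He uses it to replace a homotopy through directed maps by a zigzag of directed homotopies \cite[Theorem~8.22]{Kr1}. Our families, in contrast, are not assumed to be directed in the parameter. Coordinatewise reparametrizations are a standard tool for path spaces, see \cite{Zi1,Zi2}. Section~\ref{sec-rev} follows the quasifibration method of Dold and Thom \cite{DT}. The compression theorem of Rourke and Sanderson \cite{RS} suggested the answer for spheres, but it is not used.

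\subsection*{Outline of the paper}

Section~\ref{sec-rem} recalls directed spaces, homotopy monoids and cubical sets. Section~\ref{sec-sup} defines the supremum of a small connected subset of a cubical set. Section~\ref{sec-time} introduces natural time and the boxes. Section~\ref{sec-main} proves the comparison theorem. Section~\ref{sec-rev} determines when the directed path spaces agree with the ordinary ones. Section~\ref{sec-comp} computes the homotopy monoids. Appendix~\ref{sec-app} shows that two hypotheses of the comparison theorem cannot be dropped.

\subsection*{Prerequisites and notations}

We refer to \cite{Gr3} for directed spaces and to \cite{Ha} for homotopy theory. Mapping spaces carry the compact-open topology. Their weak homotopy types are unchanged by $\Delta$-kelleyfication. A \emph{continuum} is a nonempty compact connected Hausdorff space. For $x,x'\in[0,1]^d$, the inequality $x\leq x'$ is meant coordinatewise. The concatenation of paths is denoted by $*$.

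\subsection*{Warning}

Cubical sets have faces and degeneracies, but neither connections nor symmetries. Contrary to \cite{Ga}, a $d$-path may be constant and need not be tame.

\section{Directed spaces and homotopy monoids}\label{sec-rem}

\begin{defn}[\cite{Gr1}]
A \emph{directed space} is a topological space $X$ with a set of continuous maps $[0,1]\to X$, called \emph{$d$-paths}. This set contains the constant paths. It is closed under concatenation and under precomposition with continuous nondecreasing maps $[0,1]\to[0,1]$. A \emph{$d$-map} is a continuous map preserving $d$-paths.
\end{defn}

Let $\dI$ be $[0,1]$ with the nondecreasing paths. The $d$-paths of a product are the pairs of $d$-paths. Those of a colimit are the finite concatenations of images of $d$-paths. The functor $-\times\dI$ preserves colimits \cite{Gr1}.

\begin{nota}
The space of $d$-paths from $a$ to $b$ is denoted by $\dP(X;a,b)$. The space $\dO(X,a)=\dP(X;a,a)$ is based at the constant loop.
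\end{nota}

A \emph{directed homotopy} relative to $A_0\subset A$ is a $d$-map $A\times\dI\to X$ which is stationary on $A_0$. Two $d$-maps are \emph{$d$-homotopic} if they are joined by a finite zigzag of directed homotopies.

\begin{defn}
Let $n\geq 1$. Let $\dO^n(X,a)$ be the space of $d$-maps $\dI^n\to X$ taking the boundary to $a$. The \emph{homotopy monoid} $\dpi_n(X,a)$ is the set of their $d$-homotopy classes relative to the boundary, with concatenation along the first coordinate.
\end{defn}

Equivalently, it is the set of pointed $d$-homotopy classes of $d$-maps from $\dS^n=\dI^n/\partial\dI^n$ to $X$.

The realization $|C|$ of a cubical set $C$ is the colimit of the directed cubes $\dI^{\dim c}$ indexed by the cubes $c$ of $C$. The image of $x$ in the cube $c$ is denoted by $[c;x]$. A path is directed if and only if $[0,1]$ can be cut into finitely many intervals on each of which it has the form $[c;x(t)]$ with $x$ continuous and nondecreasing. A precubical set is regarded as a cubical set by freely adding degeneracies.

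We use two standard facts. First, every cube is uniquely the composite of a nondegenerate cube with a projection onto a set of coordinates (the Eilenberg--Zilber lemma). Second, $|C|$ is a CW-complex with one cell for each nondegenerate cube. Thus every point has a unique presentation $[c;x]$ with $c$ nondegenerate and $x\in\,]0,1[^{\dim c}$. The $x_i$ are then called the \emph{coordinates} of the point.

\begin{prop}\label{coord}
A set map $\lambda:[0,1]\to[0,1]$ fixing $0$ and $1$ acts on the set $|C|$ by
\[\lambda[c;x]=[c;\lambda(x_1),\dots,\lambda(x_{\dim c})].\]
Let $(\lambda_u)$ be a jointly continuous family of nondecreasing such maps, indexed by a locally compact Hausdorff space. Then $(y,u)\mapsto\lambda_u(y)$ is continuous and each $\lambda_u$ is a $d$-map. If $u$ runs over $[0,1]$ and $\lambda_u$ is nondecreasing in $u$, then the family is a directed homotopy.
\end{prop}

\begin{proof}
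The coordinatewise action commutes with face inclusions and with projections. The product of a quotient map with a locally compact Hausdorff space is a quotient map, whence the continuity. The other assertions are checked in each cube.
\end{proof}

\section{Local suprema in a cubical set}\label{sec-sup}

In this section, $C$ is any cubical set.

\begin{nota}\label{phi}
Fix $0<\kappa<1/4$. Let $\varphi:[0,1]\to[0,1]$ be $0$ on $[0,\kappa]$, the identity on $[2\kappa,1-2\kappa]$, $1$ on $[1-\kappa,1]$, and affine on the two remaining closed intervals. For $0<\delta<\kappa/2$, let $R_\delta$ be the discontinuous map which takes $[0,\delta[$ to $0$, takes $]1-\delta,1]$ to $1$, and fixes the other points.
\end{nota}

One has $\varphi R_\delta=\varphi$, and $R_{\delta'}R_\delta=R_{\delta'}$ for $\delta\leq\delta'$.

\begin{defn}
A \emph{chart} is a triple $(c,\delta,Q)$ where $c$ is a nondegenerate $d$-cube, $0<\delta<\kappa/2$, and $Q$ is a product of $d$ nonempty open subintervals of $]\delta,1-\delta[$ of length less than $\kappa/2$. Its \emph{domain} is
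\[U=\{y\in|C|\mid R_\delta(y)\in[c;Q]\}.\]
The map $r:U\to Q$ is defined by $R_\delta(y)=[c;r(y)]$.
\end{defn}

\begin{prop}\label{chart}
Let $(c,\delta,Q)$ be a chart, let $e$ be any cube, and let $[e;x]\in U$. Let $\Phi(x)$ be the closed face of $[0,1]^{\dim e}$ obtained by setting to $0$ the coordinates with $x_i<\delta$ and to $1$ those with $x_i>1-\delta$.
\begin{enumerate}
\item The restriction of $e$ to $\Phi(x)$ is the composite of $c$ with the projection onto a unique set $J(x)$ of free coordinates of $\Phi(x)$. One has $r[e;x]=x_{J(x)}$.
\item For $x'$ close to $x$, one has $[e;x']\in U$ and $J(x')=J(x)$.
\end{enumerate}
Consequently, the domains of the charts form an open cover of $|C|$. The map $r$ is continuous, and it is nondecreasing along every $d$-path contained in $U$. One has $\varphi(y)=[c;\varphi(r(y))]$ for $y\in U$.
\end{prop}

\begin{proof}
Write the restriction of $e$ to $\Phi(x)$ as the composite of a nondegenerate cube $c'$ with the projection onto a set $J$. The point $R_\delta(x)$ is interior to $\Phi(x)$. Therefore $[c';x_J]$ is the unique presentation of $R_\delta[e;x]$. This forces $c'=c$ and proves (1).

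Let $x'$ be close to $x$. The strict inequalities defining $\Phi(x)$ still hold, so $\Phi(x')\subset\Phi(x)$. Moreover $x'_J\in Q$, so the coordinates of $J$ are free on $\Phi(x')$. Hence $R_\delta[e;x']=[c;x'_J]$ and $J(x')=J$. This proves (2).

Thus the preimage of $U$ in each cube is open, and $r$ is locally a projection on it. It follows that $U$ is open, and that $r$ is continuous and nondecreasing along $d$-paths. Every point is fixed by $R_\delta$ for $\delta$ small, so it lies in some domain. The last formula follows from $\varphi R_\delta=\varphi$.
\end{proof}

\begin{prop}\label{sup}
Let $S$ be a continuum contained in the domain of a chart $(c,\delta,Q)$ with $\dim c=d$. The point
\[\bigvee S=\Big[c;\varphi\big(\max_S r_1\big),\dots,\varphi\big(\max_S r_d\big)\Big]\]
does not depend on the chart. If some $y\in S$ is reached from every point of $S$ by a $d$-path in $S$, then $\bigvee S=\varphi(y)$.
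\end{prop}

\begin{proof}
Let $(c',\delta',Q')$ be a second chart whose domain $U'$ contains $S$. By symmetry, assume $\delta\leq\delta'$. Since $R_{\delta'}R_\delta=R_{\delta'}$, one has $[c;r(y)]\in U'$ and $r'[c;r(y)]=r'(y)$ for all $y\in S$. Apply Proposition~\ref{chart} to the second chart and to the cube $e=c$. The set $J(x)$ is locally constant on the connected set $r(S)$. So it is a constant set $J$, and $r'=r_J$ on $S$.

Choose $x\in r(S)$, and let $m$ be the coordinatewise maximum of $r(S)$. If $x_i<\delta'$, then $m_i<\delta'+\kappa/2<\kappa$, and so $\varphi(m_i)=0$. If $x_i>1-\delta'$, then $\varphi(m_i)=1$. Hence $\varphi(m)$ lies in the face $\Phi(x)$ attached to the second chart. On this face, $c$ is the composite of $c'$ with the projection onto $J$. We obtain $[c;\varphi(m)]=[c';\varphi(m_J)]$, which is the point given by the second chart.

Under the last hypothesis, $m=r(y)$ because $r$ is nondecreasing along $d$-paths.
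\end{proof}

\begin{prop}\label{vee}
Let $M$ be a compact metric space. Let $F:M\times[0,1]\to|C|$ be a continuous map such that every $F(z,-)$ is a $d$-path. There exists $\eta>0$ such that
\[F^\vee(D,t)=\bigvee F(D\times\{t\})\]
is defined for all $t$ and all continua $D\subset M$ of diameter less than $\eta$. Moreover:
\begin{enumerate}
\item $F^\vee$ is continuous for the Hausdorff distance.
\item If $u\mapsto(D_u,t_u)$ is a continuous path with $D_u\subset D_{u'}$ and $t_u\leq t_{u'}$ for $u\leq u'$, then $u\mapsto F^\vee(D_u,t_u)$ is a $d$-path.
\end{enumerate}
\end{prop}

\begin{proof}
Take for $\eta$ a Lebesgue number of the cover of $M\times[0,1]$ by the preimages of the domains of the charts. If $F(D\times\{t\})$ lies in a domain $U$, then so does $F(D'\times\{t'\})$ for $(D',t')$ close to $(D,t)$. The maximum of $r_iF$ over $D'\times\{t'\}$ depends continuously on $(D',t')$. This proves (1).

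For (2), fix $u_0$. There are a chart and an interval neighbourhood $N$ of $u_0$ such that the domain contains $F(D_u\times\{t_{u'}\})$ for all $u,u'\in N$. Let $u\leq u'$ in $N$ and let $z\in D_u$. The $d$-path $F(z,-)$ stays in the domain on $[t_u,t_{u'}]$. Hence $rF(z,t_u)\leq rF(z,t_{u'})$. Since $z\in D_{u'}$, the maxima are nondecreasing on $N$. So the path is, on $N$, the image of a nondecreasing path of one cube. We conclude by compactness of $[0,1]$.
\end{proof}

\section{Natural time and boxes}\label{sec-time}

A $d$-path $\gamma:[0,n]\to[0,1]^n$ is \emph{natural} if $\gamma_1(t)+\dots+\gamma_n(t)=t$ for all $t$ \cite{Ra}, \cite[Section~4]{Ga}. Thus the time at which a natural $d$-path visits a point depends only on the point. We need such a function on a whole precubical set.

\begin{defn}
A precubical set is \emph{loop-free} if its directed graph of vertices and edges has no directed cycle.
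\end{defn}

In this section, $K$ is a finite loop-free precubical set. We fix a metric on the compact space $|K|$.

\begin{prop}\label{clock}
There is a continuous map $\theta:|K|\to[0,+\infty[$ such that, for every cube $c$ and all $x\leq x'$,
\[\theta[c;x']-\theta[c;x]\geq\sum_i(x'_i-x_i).\]
\end{prop}

\begin{proof}
For a vertex $v$, let $\theta(v)$ be the greatest length of an edge path ending at $v$. This number increases by at least $1$ along each edge. Extend $\theta$ to each cube by multilinear interpolation, which is compatible with faces. Each partial derivative is a convex combination of increments along edges, so it is at least $1$.
\end{proof}

We call $\theta$ the \emph{natural time}. For the standard cube $K=\square[n]$, it is $x_1+\dots+x_n$.

\begin{nota}\label{box}
Let $\psi:\mathbb{R}\to[0,1]$ be given by $\psi(t)=\min(1,\max(0,3t-1))$. For $p=[c;x]\in|K|$ and $0\leq\rho\leq1/3$, let
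\[B(p,\rho)=\Big[c;\ \prod_i\,[\psi(x_i-\rho),\psi(x_i+\rho)]\Big]\subset|K|.\]
Let $p^\rho=[c;(\psi(x_i+\rho))_i]$ be the top corner of this box.
\end{nota}

If $x_i\in\{0,1\}$, then the $i$-th factor is $\{x_i\}$. So $B(p,\rho)$ and $p^\rho$ do not depend on the presentation of $p$. The box is a continuum which depends continuously on $(p,\rho)$ and increases with $\rho$. It reduces to $\{\psi(p)\}$ for $\rho=0$, and its diameter tends uniformly to $0$ with $\rho$. If $L$ is a precubical subset and $p\in|L|$, then $B(p,\rho)\subset|L|$.

\begin{prop}\label{nested}
Let $p=[c;x]$ and $p'=[c;x']$ with $x\leq x'$. Let $\rho,\rho'\in[0,1/3]$. If $\rho'-\rho\geq\theta(p')-\theta(p)$, then $B(p,\rho)\subset B(p',\rho')$.
\end{prop}

\begin{proof}
By Proposition~\ref{clock}, one has $\rho'-\rho\geq x'_i-x_i\geq0$ for all $i$. Hence $x'_i-\rho'\leq x_i-\rho$ and $x_i+\rho\leq x'_i+\rho'$.
\end{proof}

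\section{Comparing cubical and globular families}\label{sec-main}

Let $C$ be a cubical set and let $a,b\in|C|$. Let $K$ be a finite loop-free precubical set and let $L$ be a precubical subset. We assume that $L=\varnothing$ or that $a=b$. We choose $\kappa$ in Notation~\ref{phi} so that all coordinates of $a$ and $b$ lie in $[2\kappa,1-2\kappa]$. Thus $\varphi$ fixes these coordinates.

\begin{defn}
A \emph{globular family} is a continuous map $F:|K|\times[0,1]\to|C|$ such that $F(p,-)$ is a $d$-path from $a$ to $b$ for all $p$, and is constant for $p\in|L|$. It is a \emph{cubical family} if it is a $d$-map $|K|\times\dI\to|C|$. The spaces of globular and of cubical families are denoted by $\G$ and $\D$.
\end{defn}

So $\G$ is the space of all continuous maps from $|K|$ to $\dP(|C|;a,b)$ which take $|L|$ to the constant path. In this section, directed homotopies are relative to $|K|\times\{0,1\}\cup|L|\times[0,1]$.

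\begin{nota}
Let $T$ be an upper bound of $\theta$ and let $0<\epsilon\leq1/3$. For $(p,t)\in|K|\times[0,1]$, put
\[\tau(p,t)=\theta(p)+(T+1)t-T,\qquad \rho=\min(\epsilon,\max(0,\tau)),\qquad \sigma=\rho/\epsilon.\]
\end{nota}

The map $\sigma:|K|\times\dI\to\dI$ is a $d$-map with $\sigma(p,0)=0$ and $\sigma(p,1)=1$. It passes from $0$ to $1$ in the thin slice $0\leq\tau\leq\epsilon$.

Let $Z$ be a compact metric space and let $z\mapsto F_z$ be a continuous map $Z\to\G$. View it as a map $F:(Z\times|K|)\times[0,1]\to|C|$, and apply Proposition~\ref{vee} with $M=Z\times|K|$. For $\epsilon$ small enough, and for all continua $D\subset Z$ of small enough diameter, we can define
\[G_{D,s}(p,t)=F^\vee\Big(D\times B\big(p,s\rho(p,t)\big),\ \sigma(p,t)\Big),\qquad 0\leq s\leq1.\]

\begin{prop}\label{straight}
With this notation:
\begin{enumerate}
\item $G_{D,s}$ is a globular family which depends continuously on $(D,s)$, and
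\[G_{\{z\},0}(p,t)=\varphi F_z\big(\psi(p),\sigma(p,t)\big).\]
\item $G_{D,1}$ is a cubical family. If $u\mapsto D_u$ is continuous and nondecreasing for inclusion, then $u\mapsto G_{D_u,1}$ is a directed homotopy.
\item If $F_z$ is a cubical family, then $s\mapsto G_{\{z\},s}$ is a directed homotopy of cubical families.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Continuity is Proposition~\ref{vee}(1). For fixed $p$, both the box and $\sigma$ are nondecreasing in $t$. So $G_{D,s}(p,-)$ is a $d$-path by Proposition~\ref{vee}(2). When $\sigma=0$, or when $p\in|L|$, its value is $\bigvee\{a\}=\varphi(a)=a$. When $\sigma=1$, its value is $b$. The formula for $s=0$ follows from $B(p,0)=\{\psi(p)\}$.

(2) It suffices to consider a continuous path $u\mapsto(p_u,t_u,D_u)$ where $p_u=[c;x_u]$ for one cube $c$, and where $x_u$, $t_u$ and $D_u$ are nondecreasing. We must show that $G_{D_u,1}(p_u,t_u)$ is a $d$-path. The function $\tau$ is nondecreasing along this path. Cut $[0,1]$ into at most three closed intervals on which $\tau\leq0$, $0\leq\tau\leq\epsilon$ and $\tau\geq\epsilon$ respectively. On the first and on the last one, the path is constant. On the middle one, $\rho=\tau$, and so
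\[\rho(p_{u'},t_{u'})-\rho(p_u,t_u)\geq\theta(p_{u'})-\theta(p_u)\qquad\text{for }u\leq u'.\]
By Proposition~\ref{nested}, the boxes are nondecreasing there. We conclude by Proposition~\ref{vee}(2).

(3) Every point of a box is joined to the top corner by a $d$-path inside the box. Since $F_z$ is a $d$-map, Proposition~\ref{sup} gives
\[G_{\{z\},s}(p,t)=\varphi F_z\big(p^{s\rho(p,t)},\sigma(p,t)\big).\]
In each cube, $\psi(x_i+s\rho(p,t))$ is nondecreasing in $x$, $t$ and $s$. Hence the right-hand side is a $d$-map of $(p,t,s)$.
\end{proof}

\begin{thm}\label{main}
The inclusion $\D\subset\G$ is a weak homotopy equivalence. Two cubical families are $d$-homotopic if and only if they lie in the same path component of $\G$.
\end{thm}

\begin{proof}
For $u\in[0,1]$, let $(\varphi_u,\psi_u,\sigma_u)$ be the linear interpolation from $(\mathrm{id},\mathrm{id},t)$ to $(\varphi,\psi,\sigma)$. For $F\in\G$, put
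\[H_uF(p,t)=\varphi_uF\big(\psi_u(p),\sigma_u(p,t)\big).\]
By Proposition~\ref{coord}, this is a deformation of $\G$ which starts at the identity and preserves $\D$.

Let $k\geq0$ and let $z\mapsto F_z$ be a map of pairs $(\mathbf{D}^k,\mathbf{S}^{k-1})\to(\G,\D)$. The homotopy $H_uF_z$ ends at $G_{\{z\},0}$ by Proposition~\ref{straight}(1). Continue with the homotopy $G_{\{z\},s}$. For $z\in\mathbf{S}^{k-1}$, it stays in $\D$ by Proposition~\ref{straight}(3). It ends in $\D$ for all $z$ by Proposition~\ref{straight}(2). So every such map is homotopic, as a map of pairs, to a map into $\D$. This proves the first assertion.

It is clear that $d$-homotopic families lie in the same path component. Conversely, let $(F_z)_{z\in[0,1]}$ be a path in $\G$ with $F_0,F_1\in\D$, and let $i\in\{0,1\}$. The triples $(\mathrm{id},\mathrm{id},t)$ and $(\varphi,\psi,\sigma)$ both lie below the triple of their pointwise maxima. Interpolate linearly from each of them to this triple. The formula defining $H_u$ then gives two directed homotopies with the same end, starting at $F_i$ and at $G_{\{i\},0}$. Together with Proposition~\ref{straight}(3), this shows that $F_i$ is $d$-homotopic to $G_{\{i\},1}$.

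Finally, choose a fine subdivision $0=z_0<\dots<z_N=1$. The interval $[z_j,z_{j+1}]$ can be grown continuously from either of its endpoints. By Proposition~\ref{straight}(2), we obtain directed homotopies
\[G_{\{z_j\},1}\longrightarrow G_{[z_j,z_{j+1}],1}\longleftarrow G_{\{z_{j+1}\},1}.\]
Hence $F_0$ and $F_1$ are $d$-homotopic.
\end{proof}

\section{Reversible cubical sets}\label{sec-rev}

\begin{defn}
A cubical set $C$ is \emph{reversible} if every edge $e$, viewed as a $d$-path from $v$ to $w$, admits a $d$-path $e'$ from $w$ to $v$ such that $e*e'$ and $e'*e$ lie in the path components of the constant loops in $\dO(|C|,v)$ and $\dO(|C|,w)$.
\end{defn}

A cubical set without nondegenerate edges is reversible.

Fix a vertex $v$ of $C$, and write $E_y=\dP(|C|;v,y)$. For a cube $c$ and $x\leq x'$, let
\[T_{x,x'}:E_{[c;x]}\longrightarrow E_{[c;x']}\]
be the map which appends the straight segment from $x$ to $x'$. The nondecreasing paths from $x$ to $x'$ form a convex set. So appending any one of them gives a map homotopic to $T_{x,x'}$. In particular, $T_{x',x''}T_{x,x'}\simeq T_{x,x''}$.

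\begin{prop}\label{transport}
Let $c$ be a $d$-cube of $C$.
\begin{enumerate}
\item For $x\in[0,1[^d$, the map $T_{0,x}$ is a homotopy equivalence. A homotopy inverse and the two homotopies can be chosen continuously in $x$.
\item If $C$ is reversible, then $T_{0,x}$ is a homotopy equivalence for all $x\in[0,1]^d$.
\item If $C$ is reversible and $\lambda:[0,1]\to[0,1]$ is continuous, nondecreasing and fixes $0$ and $1$, then $\lambda:E_y\to E_{\lambda(y)}$ is a homotopy equivalence for all $y$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $m=\max(0,x_1,\dots,x_d)<1$, and let
\[\lambda_s(t)=(1-s)t+s\max\Big(0,\frac{t-m}{1-m}\Big).\]
One has $\lambda_s\leq\mathrm{id}$ and $\lambda_1(x)=0$. The inverse is $\gamma\mapsto\lambda_1\gamma$. Indeed, $\lambda_1T_{0,x}(\gamma)$ is $\lambda_1\gamma$ followed by a constant path. It is joined to $\gamma$ by the paths $\lambda_s\gamma$ and a reparametrization. In the other direction, the paths $T_{\lambda_s(x),x}(\lambda_s\gamma)$ join $T_{0,x}(\lambda_1\gamma)$ to $\gamma$ followed by a constant path. All these formulas are continuous in $x$.

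(2) Let $w\in\{0,1\}^d$ be defined by $w_i=1$ if and only if $x_i=1$. One has $T_{0,x}\simeq T_{w,x}T_{0,w}$. The map $T_{0,w}$ is homotopic to appending a sequence of edges, so it is a homotopy equivalence by reversibility. The map $T_{w,x}$ is a homotopy equivalence by (1), applied to the face of $c$ on which the coordinates with $x_i=1$ are set to $1$.

(3) Write $y=[c;x]$. The map $\lambda$ is homotopic to the identity on $E_{[c;0]}$, by linear interpolation. Hence $\lambda T_{0,x}\simeq T_{0,\lambda(x)}\lambda\simeq T_{0,\lambda(x)}$, and (2) applies.
\end{proof}

We recall the criteria of Dold and Thom \cite{DT}, in the form of \cite[Lemma~4K.3]{Ha}. A map $q:E\to Y$ is a quasifibration in each of the following cases.
\begin{enumerate}
\item[(a)] $Y$ is the union of two open sets $V_1,V_2$, and $q$ is a quasifibration over $V_1$, $V_2$ and $V_1\cap V_2$.
\item[(b)] $Y$ is an increasing union of subspaces $Y_d$ over which $q$ is a quasifibration, and every compact subset lies in some $Y_d$.
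\item[(c)] $q$ is a quasifibration over $Y'\subset Y$, and there is a deformation of $E$ into $q^{-1}(Y')$, covering a deformation of $Y$ into $Y'$, whose final map is a weak homotopy equivalence on every fibre. Both deformations are required to preserve these subspaces.
\end{enumerate}

\begin{thm}\label{rev}
A cubical set $C$ is reversible if and only if, for all vertices $v,w$, the inclusion of $\dP(|C|;v,w)$ into the space of all paths from $v$ to $w$ is a weak homotopy equivalence.
\end{thm}

\begin{proof}
If the inclusions are bijective on path components, then a $d$-path homotopic to the reverse of an edge $e$ is a suitable $e'$.

Conversely, let $C$ be reversible. We may assume that $Y=|C|$ is connected. Let $E$ be the space of $d$-paths starting at $v$, and let $q:E\to Y$ be the endpoint map. Its fibres are the spaces $E_y$. We prove by induction on $d$ that $q$ is a quasifibration over the $d$-skeleton $Y_d$. This is clear for $d=0$.

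Let $d\geq1$. Let $V_1$ be the union of the open $d$-cells. Let $V_2$ be the complement in $Y_d$ of the closed boxes $[1/3,2/3]^d$ of these cells. By Proposition~\ref{transport}(1), $q$ is fibre homotopy equivalent to a projection over each open cell. So it is a quasifibration over $V_1$ and over $V_1\cap V_2$. The maps $(1-s)\,\mathrm{id}+s\psi$, with $\psi$ as in Notation~\ref{box}, preserve $V_2$ and $Y_{d-1}$ and deform $V_2$ into $Y_{d-1}$. Applying them to whole paths lifts this deformation. The final map is a homotopy equivalence on each fibre by Proposition~\ref{transport}(3). By (c), $q$ is a quasifibration over $V_2$. By (a), it is one over $Y_d$. By (b), it is one over $Y$.

The space $E$ is contractible, by shrinking the paths to their origin. Its inclusion into the space of all paths starting at $v$ is therefore a weak homotopy equivalence between two quasifibrations over $Y$. Hence it is a weak homotopy equivalence on each fibre.
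\end{proof}

\section{Computation of the homotopy monoids}\label{sec-comp}

\begin{thm}\label{formula}
Let $C$ be a cubical set, let $a\in|C|$ and let $n\geq1$. The inclusion
\[\dO^n(|C|,a)\subset\Omega^{n-1}\dO(|C|,a)\]
is a weak homotopy equivalence. It induces an isomorphism of monoids
\[\dpi_n(|C|,a)\cong\pi_{n-1}\big(\dO(|C|,a)\big).\]
\end{thm}

\begin{proof}
Apply Theorem~\ref{main} with $a=b$, $K=\square[n-1]$ and $L=\partial\square[n-1]$, the latter being empty for $n=1$. The two spaces of the statement are $\D$ and $\G$. On both sides, the law is concatenation along the first coordinate.
\end{proof}

Suppose that $C$ is a precubical set. The map $|C|\to\mathbb{R}/\mathbb{Z}$ given by $[c;x]\mapsto\sum_ix_i$ takes a directed loop to a loop whose degree is its $L_1$-arc length. So the constant loop is a path component of $\dO(|C|,a)$, and the higher homotopy monoids vanish. This applies to $\dS^1$, whose first monoid is $\mathbb{N}$ \cite{Gr1}. Reversible cubical sets lie at the other extreme.

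\begin{thm}\label{classical}
Let $v$ be a vertex of a reversible cubical set $C$. For all $n\geq1$, the inclusion $\dO^n(|C|,v)\subset\Omega^n(|C|,v)$ is a weak homotopy equivalence, and
\[\dpi_n(|C|,v)\cong\pi_n(|C|,v).\]
\end{thm}

\begin{proof}
Combine Theorem~\ref{formula} and Theorem~\ref{rev}.
\end{proof}

\begin{cor}\label{spheres}
Let $W$ be a wedge of directed spheres of dimensions at least $2$. Forgetting the direction is an isomorphism $\dpi_n(W)\cong\pi_n(W)$ for all $n\geq1$. In particular,
\[\dpi_n(\dS^m)\cong\pi_n(\mathbf{S}^m)\qquad\text{for all }n\geq1\text{ and }m\geq2.\]
\end{cor}

\begin{proof}
The sphere $\dS^m$ is the realization of the cubical set $\square[m]/\partial\square[m]$. For $m\geq2$, it has no nondegenerate edge. The same holds for a wedge of such cubical sets.
\end{proof}

Theorem~\ref{classical} applies in the same way to the quotient of any nonempty precubical set by a skeleton of dimension at least $1$.

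Following \cite{St}, a \emph{simply connected $\Pi$-algebra} is a contravariant functor from the pointed homotopy category of finite wedges of spheres of dimensions at least $2$ to sets, which takes wedges to products. It is a graded abelian group equipped with all primary homotopy operations, including Whitehead products and composition with the elements of $\pi_k(\mathbf{S}^n)$.

\begin{thm}\label{groups}
Let $(X,a)$ be any pointed directed space. For $n\geq2$, the monoid $\dpi_n(X,a)$ is an abelian group. The inverse of the class of $f$ is the class of $f$ with its first two variables exchanged. These groups form a simply connected $\Pi$-algebra, naturally in $(X,a)$, and the maps $\dpi_n(X,a)\to\pi_n(X,a)$ form a morphism of $\Pi$-algebras.
\end{thm}

\begin{proof}
Let $\mathcal{W}$ be the category of finite wedges of directed spheres of dimensions at least $2$ and of pointed $d$-homotopy classes of $d$-maps. For any pointed directed space $X$, the set $[W,X]$ of pointed $d$-homotopy classes out of such a wedge is the product of the sets attached to its summands. Indeed, homotopies can be performed on one summand at a time.

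By Corollary~\ref{spheres}, forgetting the direction is therefore an equivalence from $\mathcal{W}$ to the pointed homotopy category of finite wedges of spheres of dimensions at least $2$. Hence $W\mapsto[W,X]$ is a simply connected $\Pi$-algebra, which maps naturally to the ordinary one.

Concatenation is precomposition with the pinch map $\dS^n\to\dS^n\vee\dS^n$, which is a $d$-map. So the monoid law is the abelian group law of this $\Pi$-algebra. The exchange of two variables is a $d$-map $\dS^n\to\dS^n$ of degree $-1$, so it induces the inverse.
\end{proof}

\appendix

\section{Two counterexamples}\label{sec-app}

Nothing in the body of the paper depends on this appendix. The first example shows that the parameter complex of Theorem~\ref{main} must be loop-free.

\begin{exa}
Let $K$ have one vertex and one edge, and let $L=\varnothing$. Let $C=\partial\square[3]$, with $a$ and $b$ its initial and final vertices. Every directed loop of $|C|$ is constant. So a cubical family does not depend on the parameter. On the other hand, $\dP(|C|;a,b)$ has the homotopy type of a circle \cite{Zi1}. An essential loop of this space is a globular family which is not homotopic to a cubical one.
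\end{exa}

The second example shows that Theorem~\ref{formula} does not extend to all directed spaces. It also shows that the globular and the cubical directed spheres are not pointed $d$-homotopy equivalent.

\begin{exa}
Let $n\geq2$, and give $\mathbf{S}^{n-1}$ only the constant $d$-paths. Let $X=\mathbf{S}^{n-1}\wedge\dS^1$. The meridians define an element of $\pi_{n-1}(\dO X)$ whose image generates $\pi_n(X)$.

Let $f\in\dO^n(X)$, and let $O$ be the open set where $f$ avoids the base point. The $\mathbf{S}^{n-1}$-coordinate of $f$ is constant along the $d$-paths contained in $O$. Two points of an open box are joined to their coordinatewise maximum by $d$-paths inside this box. So this coordinate is locally constant on $O$, and it takes only countably many values. Hence $f$ is not onto, and it is null-homotopic as a continuous map. The class of the meridians is therefore not in the image of $\dpi_n(X)$. Moreover $\dpi_n(X)\to\pi_n(X)$ is zero, whereas it is bijective for $\dS^n$ by Corollary~\ref{spheres}.
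\end{exa}

\end{document}
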